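\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CP}{\mathcal{P}}\newcommand{\CM}{\mathcal{M}}
\newcommand{\CG}{\mathcal{G}}\newcommand{\CK}{\mathcal{K}}
\newcommand{\RN}{\mathrm{N}}\newcommand{\ord}{\mathrm{ord}}\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ha}{H_{\mathrm{abs}}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}\newcommand{\fz}{\mathfrak{z}}\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ve}{\varepsilon}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
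\title{Counting twisted Fermat curves with a rational point over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $F$ be a number field, $n\ge 4$ an integer, and $w$ the number of $n$-th roots of unity in $F$. For $\delta\in F^\times$, consider the affine curve
$$W_\delta:\quad X^n+Y^n=\delta .$$
Whether it has an $F$-point depends only on the class $[\delta]\in F^\times/F^{\times n}$. Write $(\delta)=\fd\fa^n$ with $\fd$ integral and $n$-th power free, and put $\RN[\delta]=\RN\fd$. The number of classes with $\RN[\delta]\le T$ is $\asymp T$. Let $R(T)$ be the number of these for which $W_\delta(F)\neq\emptyset$. We prove:

\begin{main}
{\rm (i)} Let $n=p\ge5$ be prime, and $d=[F(\mu_p):F]$. There is a constant $C=C(F,p)$ such that, as $T\to\infty$,
$$R(T)\ \ll\ \begin{cases}
T^{3/p}(\log T)^C & \text{if } d=1,\\
T^{4/(p+1)}(\log T)^C & \text{if } d=2,\\
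T^{d/(p-1)}(\log T)^C & \text{if } 3\le d<p-1,\\
T(\log T)^{-1+1/(p-1)}\log\log T & \text{if } d=p-1.
\end{cases}$$

{\rm (ii)} For every $n\ge4$ we have $R(T)\ge (c+o(1))\,T^{2/n}$, where $c=c(F,n)>0$ is the constant \eqref{const}.

{\rm (iii)} If the $abc$ inequality holds over $F$, then for every $n\ge 4$
$$R(T)\ \sim\ c\,T^{2/n},$$
and all but $o(T^{2/n})$ of the curves counted by $R(T)$ have exactly $2w^2$ points over $F$.
\end{main}

Here $|\cdot|_v$ is the normalized absolute value of $F_v$, $q_v$ is the norm of a finite place $v$, and $H(x_0:\dots:x_m)=\prod_v\max_i|x_i|_v$ is the height relative to $F$. The $abc$ inequality over $F$ states that, for each $\ve>0$,
\begin{equation}\label{abc}
H(\xi:1)^{1-\ve}\ \ll_{F,\ve}\prod_{\xi\,\equiv\,0,1,\infty \ (\mathrm{mod}\ v)} q_v\qquad (\xi\in F,\ \xi\ne0,1).
\end{equation}

\begin{rem}
A proof of \eqref{abc} for every number field was announced by OpenAI in 2026; it is quoted and applied in \cite[\S5]{H10}. Granting that result, (iii) determines the asymptotic behaviour of $R(T)$ for all $F$ and all $n\ge4$. We have not checked that proof, and so we keep \eqref{abc} as an explicit hypothesis. It is used once, in \S3.4. Parts (i) and (ii) do not depend on it.
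\end{rem}

Diaconu and Tian \cite{DT} proved that $W_\delta(F)=\emptyset$ for infinitely many classes when $n=p$ is prime, $F$ is totally real of odd degree, and $d=2$. For these fields and $p\ge5$, parts (i) and (ii) place the number of exceptions between $T^{2/p}$ and $T^{4/(p+1)+\ve}$, up to constants. For $d=1$, Shu \cite{Shu} obtained a proportion at least $\prod_{i\ge1}(1+p^{-i})^{-1}$ of classes without points, the classes being ordered by a fan structure rather than by norm. The use of $abc$ to bound the heights of points on twists is due to Granville \cite{Gr}, who also conjectured the hyperelliptic analogue of (iii). Over $\BQ$, his conditional bound \cite[\S11]{Gr} for our curves has exponent $\frac{2(n-1)}{n(n-3)}+\ve$. This exceeds $2/n$, and gives nothing when $n=4$. For \emph{integral} solutions over $\BQ$, asymptotic formulas are given in \cite{BDW} and \cite{SX}.

We count the ratios $t=(X:Y)$ instead of the curves. Put $f(x,y)=x^n+y^n$, and let $\CP$ be the set of $t=(x:y)\in\BP^1(F)$ with $f(x,y)\ne0$. The classes with $W_\delta(F)\neq\emptyset$ form the image of
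$$\delta:\ \CP\longrightarrow F^\times/F^{\times n};\qquad t\longmapsto [f(x,y)].$$
For a place $v$, set
$$\phi_v(t)=\frac{\max(|x|_v,|y|_v)^n}{|f(x,y)|_v}.$$
Let $z_v(t)=\phi_v(t)^{1/n}$ if $v$ is infinite, and let $z_v(t)$ be the largest power of $q_v$ not exceeding $\phi_v(t)^{1/n}$ if $v$ is finite. Put $Z(t)=\prod_v z_v(t)$. The product formula gives $\prod_v\phi_v(t)=H(t)^n$, and hence
\begin{equation}\label{norm}
\RN\delta(t)=\big(H(t)/Z(t)\big)^n .
\end{equation}
Let $\kappa=\lim B^{-2}\#\{t\in\BP^1(F):H(t)\le B\}$ be Schanuel's constant \cite{Sch}, and let $\lambda_v$ be the probability measure on $\BP^1(F_v)$ proportional to $\max(1,|t|_v)^{-2}dt$. The constant in the theorem is
\begin{equation}\label{const}
c=\frac{\kappa}{2w}\prod_v\int_{\BP^1(F_v)}z_v^2\,d\lambda_v .
\end{equation}
Define
$$\CM(B)=\{t\in\CP: H(t)\le B\,Z(t)\},\qquad \CG(B)=\{t\in\CM(B): Z(t)\le B^{1.99}\},$$
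so that $R(B^n)=\#\delta(\CM(B))$ by \eqref{norm}.

Finally, let $g\in F[x,y]$ be a factor of $f$, monic in $x$. Let $\fd_g(t)$ be the $n$-th power free integral ideal, prime to $n$, whose order at each finite $v\nmid n$ is congruent to $\ord_v g(x,y)$ modulo $n$, where $x,y$ are scaled to be coprime $v$-integers. Coprime factors of $f$ have no common zero modulo such a $v$. Therefore $\fd_{gg'}(t)=\fd_g(t)\fd_{g'}(t)$ whenever $gg'$ divides $f$, and $\fd_f(t)$ is the part prime to $n$ of the ideal $\fd$ attached to $\delta(t)$.

The proof rests on three statements.
\begin{enumerate}
\item If $n$ has a prime factor $p\ge5$ and $\deg g\ge3$, then $\RN\fd_g(t)\le A$ holds for only $O(A(\log 2A)^C)$ points $t\in\CP$ (Theorem \ref{arith}).

\noindent This comes from descent and a uniform form of Faltings' theorem.

\item $\#\CG(B)\sim 2wcB^2$ and $\#\delta(\CG(B))\sim cB^2$ (Theorem \ref{mainterm}).

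\noindent This comes from a gap principle and a count of points on the Fermat surface.

\item Under \eqref{abc}, $\#(\CM(B)\setminus\CG(B))=o(B^2)$ (Theorem \ref{tail}).

\noindent For $n=4$ the height bound supplied by $abc$ falls just short, and we need an additional determinant argument.
\end{enumerate}

\subsection{Proof of the Main Theorem assuming (1), (2) and (3)}
Let $n=p\ge5$. Suppose that $f=g_1\cdots g_m$ over $F$, and that any $k$ of the $g_i$ have total degree at least $3$, where $k\le m$. If $\RN\delta(t)\le T$, let $g$ be the product of the $k$ factors for which $\RN\fd_{g_i}(t)$ is smallest. Then $\RN\fd_g(t)\le T^{k/m}$. There are finitely many possible $g$, so (1) gives
\begin{equation}\label{km}
R(T)\le\#\{t\in\CP:\RN\delta(t)\le T\}\ll T^{k/m}(\log T)^C .
\end{equation}
Now $f$ is the product of $x+y$ and $(p-1)/d$ factors of degree $d$. If $d=1$, take $m=p$ and $k=3$. If $d=2$, take $m=(p+1)/2$ and $k=2$. If $d\ge3$, absorb $x+y$ into another factor, and take $m=(p-1)/d$ and $k=1$. This proves the first three bounds in (i).

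Let $d=p-1$ and $g=f/(x+y)$. By (1), the points with $\RN\fd_g(t)\le T(\log T)^{-C-1}$ number $O(T/\log T)$. For the other points with $\RN\delta(t)\le T$, the ideal $\fa=\fd_{x+y}(t)$ has norm at most $(\log T)^{C+1}$. Modulo a prime dividing $\fd_g(t)$, the element $-x/y$ is a primitive $p$-th root of unity, so that prime splits completely in $F(\mu_p)$. By Landau's classical estimate, there are $O(A(\log 2A)^{-1+1/(p-1)})$ ideals of norm at most $A$ composed of such primes. Take $A=T/\RN\fa$ and sum over $\fa$. Since the ideal $\fa\,\fd_g(t)$ determines $\delta(t)$ up to $O(1)$ possibilities, we obtain the last bound in (i).

Part (ii) follows from (2), and the asymptotic formula in (iii) from (2) and (3). These also give $\#\CM(B)\sim 2wR(B^n)$. The fibres of $\delta$ are stable under the group
$$G=\{t\mapsto\zeta t^{\pm1}:\ \zeta\in F,\ \zeta^n=1\},$$
which has order $2w$ and acts freely outside a finite set. Hence all but $o(B^2)$ of the nonempty fibres in $\CM(B)$ have exactly $2w$ elements. Each element of the fibre over $[\delta]$ corresponds to exactly $w$ points of $W_\delta(F)$. \qed

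\begin{rem}
The bound \eqref{km} holds whenever $n$ has a prime factor $p\ge5$. If $n$ is composite, prime to $6$, and has $\tau$ divisors, the cyclotomic factorization of $f$ therefore gives $R(T)\ll T^{1/(\tau-1)}(\log T)^C$ over every number field, including $\BQ$, without $abc$. For prime $n$ and $F=\BQ$ we do not obtain a power saving without $abc$. The case $n=3$ is not treated here. No bound $R(T)=o(T)$ can hold for it in general, since a positive proportion of integers are sums of two rational cubes \cite{ABS}.
\end{rem}

\section{Arithmetic methods}

In this section $n$ is divisible by a prime $p\ge5$. Our goal is:

\begin{thm}\label{arith}
Let $g$ be a factor of $f$ over $F$ with $\deg g\ge3$. There is a constant $C=C(F,n)$ such that, for $A\ge1$,
$$\#\{t\in\CP:\ \RN\fd_g(t)\le A\}\ll A(\log 2A)^C .$$
\end{thm}

That each value of $\fd_g$ is taken finitely often follows from Faltings' theorem by descent, as in Darmon and Granville \cite{DG}. We need this finiteness in a uniform form.

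\smallskip
\emph{Notation.} In the rest of the paper, $\theta_1,\dots,\theta_n$ are the roots of $X^n+1$, $L$ is the field they generate over $F$, and $\ell_j=x-\theta_jy$. Thus $f=\prod_j\ell_j$ and $\mu_n\subset L$. The differences $\theta_i-\theta_j$ $(i\neq j)$ are units away from $n$. The number of prime factors of an ideal $\fa$ is $\omega(\fa)$. Implied constants may depend on $F$, $n$ and $\ve$.

\subsection{Points on the Fermat quotients}
We use the theorem of Dimitrov, Gao and Habegger \cite[Th.~1.1]{DGH}: a smooth projective geometrically integral curve of genus at least $2$ over $L$ has at most $c_0^{1+\rho}$ points over $L$, where $\rho$ is the Mordell--Weil rank of its Jacobian and $c_0$ depends only on the genus and on $[L:\BQ]$. For the twists of a fixed curve, which are all we need, a bound of this shape is due to Silverman \cite{Si}.

Fix a finite set $S$ of places of $L$, containing those above $2n\infty$, such that the ring $\CO_{L,S}$ is principal.

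\begin{lem}\label{curve}
Let $S'\supset S$ be a set of $s$ places of $L$, and let $\gamma\in\CO_{L,S'}^\times$. The equation
$$\gamma V^p=U(1-U)$$
has at most $c_1^{\,s}$ solutions in $L$, where $c_1$ depends only on $L$ and $p$.
\end{lem}

\begin{proof}
The equation can be written $(2U-1)^2=1-4\gamma V^p$. It defines a smooth affine curve, whose smooth completion has one point $\infty$ at infinity, genus $(p-1)/2\ge2$, and good reduction outside $S'$. Let $\mathcal J$ be the Jacobian, and $\zeta\in L$ a primitive $p$-th root of unity.

The automorphism $V\mapsto\zeta V$ has quotient $\BP^1$, so it defines an action of $\BZ[\zeta]$ on $\mathcal J$ over $L$. The isogeny $\pi=1-\zeta$ has degree $p$, because $\pi^{p-1}$ is a unit times $p$. Its kernel contains the nonzero $L$-rational class $(0,0)-\infty$. Thus $\mathcal J[\pi]\cong\BZ/p\BZ\cong\mu_p$ over $L$.

The Kummer map embeds $\mathcal J(L)/\pi\mathcal J(L)$ in the group of classes in $L^\times/L^{\times p}$ unramified outside $S'$. As $\CO_{L,S'}$ is principal, this group is $\CO_{L,S'}^\times/\CO_{L,S'}^{\times p}$, which has order $p^s$. Hence $\mathcal J(L)$ has rank at most $s$ over $\BZ[\zeta]$, and $\rho\le(p-1)s$. The quoted theorem finishes the proof.
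\end{proof}

\subsection{Proof of Theorem \ref{arith}}
Number the roots so that $\ell_1\ell_2\ell_3$ divides $g$. We have $\ell_3=a\ell_1+b\ell_2$, where
$$a=\frac{\theta_3-\theta_2}{\theta_1-\theta_2},\qquad b=\frac{\theta_1-\theta_3}{\theta_1-\theta_2}$$
are $S$-units. The function $\xi=a\ell_1/\ell_3$ is injective on $\CP$, and $\xi(1-\xi)=ab\,\ell_1\ell_2/\ell_3^2$.

Fix an ideal $\fa$ of $F$, and let $S'$ be the union of $S$ and the places dividing $\fa$. Then $s=\#S'\ll1+\omega(\fa)$. Suppose that $\fd_g(t)=\fa$, and let $\fP\notin S'$ be a prime of $L$. Scale $x,y$ to be coprime integers at the place below $\fP$. Then $n$ divides $\ord_\fP\, g(x,y)$, and $\fP$ divides at most one $\ell_j$. So $p$ divides $\ord_\fP\,\ell_j$ for $j=1,2,3$, and hence $p$ divides $\ord_\fP\,\xi(1-\xi)$.

It follows that $\xi(1-\xi)\in\gamma L^{\times p}$, where $\gamma$ is one of $p^s$ representatives of $\CO_{L,S'}^\times/\CO_{L,S'}^{\times p}$. By Lemma \ref{curve},
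$$\#\{t\in\CP:\fd_g(t)=\fa\}\le(pc_1)^s\le C^{1+\omega(\fa)}$$
for an integer $C=C(F,n)$. Finally $\sum_{\RN\fa\le A}C^{\omega(\fa)}\ll A(\log2A)^{C-1}$, by comparison with the coefficients of $\zeta_F(s)^C$. \qed

\section{Analytic methods}

Now let $n\ge4$ be arbitrary. This section contains the proofs of the following two results.

\begin{thm}\label{mainterm}
The product \eqref{const} converges. As $B\to\infty$, we have $\#\CG(B)\sim2wcB^2$ and $\#\delta(\CG(B))\sim cB^2$.
\end{thm}

\begin{thm}\label{tail}
If \eqref{abc} holds over $F$, then $\#(\CM(B)\setminus\CG(B))=o(B^2)$.
\end{thm}

Let $\fz(t)$ be the integral ideal whose component at each finite $v$ has norm $z_v(t)$. We have $z_v\ge1$ at the finite places and $z_v\ge4^{-1/n}$ at the infinite ones. Together with \eqref{norm}, this gives
\begin{equation}\label{zZ}
\RN\fz(t)\ll Z(t)\le H(t).
\end{equation}

\subsection{A gap principle}
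For $t=(x:y)$ and $t'=(x':y')$ in $\BP^1(F_v)$, put
$$\Delta_v(t,t')=\frac{|xy'-x'y|_v}{\max(|x|_v,|y|_v)\max(|x'|_v,|y'|_v)}.$$
This is at most $1$ for finite $v$. For distinct $t,t'\in\BP^1(F)$ we have $\prod_v\Delta_v(t,t')=1/(H(t)H(t'))$.

Extend each $|\cdot|_v$ to a completion of $L$, and let $j_v(t)$ be an index for which $|\ell_j|_v$ is least. Any two of the $\ell_j$ span the linear forms, so all the other $|\ell_j|_v$ are $\gg\max(|x|_v,|y|_v)$. The least one is therefore $\ll\max(|x|_v,|y|_v)/\phi_v(t)$. Since $xy'-x'y=\ell_j(x,y)y'-\ell_j(x',y')y$, we get
\begin{equation}\label{close}
\Delta_v(t,t')\le c_v\max\big(\phi_v(t)^{-1},\phi_v(t')^{-1}\big)\qquad\text{if } j_v(t)=j_v(t'),
\end{equation}
with $c_v=1$ for $v\nmid n\infty$.

In particular, $\lambda_v\{\phi_v\ge A\}\ll1/A$ uniformly in $v$. Hence each integral in \eqref{const} is finite, and equals $1+O(q_v^{2-n})$ for finite $v$. As $n\ge4$, the product converges to a positive number.

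The next lemma is a version, including the infinite places, of the lattice argument used for power-free values of binary forms (see \cite{Gre}).

\begin{lem}\label{gap}
For $H_1,Z_1\ge1$,
$$\#\{t\in\CP:\ H(t)\le H_1,\ Z_1\le Z(t)<2Z_1\}\ll Z_1^{1+\ve}\big(1+H_1^2Z_1^{-n}\big).$$
\end{lem}

\begin{proof}
Define the \emph{type} of $t$ to consist of the ideal $\fz=\fz(t)$, the integers $\lfloor\log z_v(t)\rfloor$ for $v\mid\infty$, and the indices $j_v(t)$ for $v\mid\fz\infty$. There are $O(Z_1)$ possible ideals, and $n^{\omega(\fz)}\ll Z_1^\ve$. So $O(Z_1^{1+2\ve})$ types occur.

Fix a type, and let $A=c_2Z_1^\ve(1+H_1^2Z_1^{-n})$ with $c_2$ large. Since $\omega(\fz)\ll\log 2Z_1$, the prime ideal theorem provides a prime $\fq\nmid\fz$ with $A\le\RN\fq\le2A$. Suppose that two distinct points $t,t'$ of this type have the same reduction modulo $\fq$. By \eqref{close} and the inequality $\phi_v\ge z_v^n$,
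$$H_1^{-2}\le\prod_v\Delta_v(t,t')\ll Z_1^{-n}\,\RN\fq^{-1}.$$
This is impossible for large $c_2$. Each type thus contains at most $\RN\fq+1$ of the points.
\end{proof}

\subsection{Points on the Fermat surface}
To control the fibres of $\delta$, we carry Heath-Brown's method of plane sections \cite{HB} over to $F$. We need the following facts.
\begin{itemize}
\item An integral curve of degree $e$ in $\BP^3_F$ has $O(B^{2/e})$ points over $F$ of height at most $B$, with a constant depending only on $F$ and $e$ (Paredes and Sasyk \cite[Th.~1.8]{PS}).
\item A smooth surface of degree $n$ in $\BP^3$ over $\overline F$ contains only finitely many integral curves of degree at most $n-2$ (Colliot-Th\'el\`ene, appendix to \cite{HB}).
\item The Fermat surface $f(x,y)=f(x',y')$ contains exactly $3n^2$ lines, as is classical. On $n^2$ of them $f(x,y)=0$. The others are $(x',y')=(\zeta x,\zeta'y)$ and $(x',y')=(\zeta y,\zeta'x)$, with $\zeta,\zeta'\in\mu_n$.
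\end{itemize}

\begin{lem}\label{pairs}
Fix $Z_0\ge1$. There are $O_{Z_0}(B^{11/6})$ pairs $t,t'\in\CM(B)$ with $Z(t),Z(t')\le Z_0$, $\delta(t)=\delta(t')$ and $t'\notin Gt$.
\end{lem}

\begin{proof}
For such a pair, scale the coordinates so that $f(x,y)=f(x',y')$. The point $(x:y:x':y')$ of the Fermat surface determines the pair, and it lies on no line because $t'\notin Gt$. Since $\delta(t)=\delta(t')$, we have $\phi_v(t')/\phi_v(t)=(z_v(t')/z_v(t))^n$ at every place. Hence
$$H(x:y:x':y')=H(t)\prod_v\max\big(1,z_v(t')/z_v(t)\big)\ll H(t)Z(t')\le Z_0^2B .$$

By Siegel's lemma over $F$ \cite[\S2.9]{BG}, the point lies on a plane defined over $F$ of height $O(B^{1/3})$. There are $O(B^{4/3})$ such planes. Those that cut the surface in a geometrically integral curve contribute $O(B^{4/3+2/n})=O(B^{11/6})$ points.

Any other plane contains a curve on the surface of degree at most $n/2\le n-2$. It therefore belongs to one of finitely many pencils, and there are $O(B^{2/3})$ such planes. Each contributes $O(B)$ points outside the lines, for a total of $O(B^{5/3})$.
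\end{proof}

\subsection{Proof of Theorem \ref{mainterm}}
We use Schanuel's theorem in the form given by Peyre \cite{Pe}: if $S_0$ is a finite set of places of $F$, and $h$ is a positive continuous function on $\prod_{v\in S_0}\BP^1(F_v)$, then
\begin{equation}\label{equi}
\#\{t\in\BP^1(F):H(t)\le B\,h(t)\}\sim\kappa B^2\int h^2\prod_{v\in S_0}d\lambda_v .
\end{equation}

Fix a large $Z_0$, and let $\CM_0=\{t\in\CM(B):Z(t)\le Z_0\}$. Apply Lemma \ref{gap} with $H_1=2BZ_1$ to the dyadic values $Z_1$ between $Z_0$ and $B^{1.99}$. As $n\ge4$, we obtain
\begin{equation}\label{mid}
\#(\CG(B)\setminus\CM_0)\ll B^{1.995}+B^2Z_0^{-1/2},
\end{equation}
with a constant independent of $Z_0$.

Let $S_0$ consist of the infinite places and the places with $q_v\le c_3Z_0$, where $c_3$ is the constant in \eqref{zZ}. The function $h=\min(Z_0,\prod_{v\in S_0}z_v)$ extends to a positive continuous function on $\prod_{v\in S_0}\BP^1(F_v)$. On $\CP$ we have $h\le Z$, with equality when $Z\le Z_0$. Since also $Z\le H$, for large $B$
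$$\CM_0\subset\{t\in\CP:H(t)\le B\,h(t)\}\subset\CG(B).$$
As $Z_0\to\infty$, the quantity $\kappa\int h^2$ tends to $2wc$ by monotone convergence. So \eqref{equi} and \eqref{mid} give $\#\CG(B)\sim2wcB^2$.

The set $\CM_0$ is stable under $G$, and Lemma \ref{pairs} shows that
$$\#\delta(\CM_0)=\frac{\#\CM_0}{2w}+O_{Z_0}(B^{11/6}).$$
Using \eqref{mid} again, and letting first $B$ and then $Z_0$ tend to infinity, we get $\#\delta(\CG(B))\sim cB^2$. \qed

\subsection{Proof of Theorem \ref{tail}}
Let $t\in\CM(B)$ with $t\ne0,\infty$, and write $H,Z,\fz$ for $H(t),Z(t),\fz(t)$. Apply \eqref{abc} to $\xi=-(x/y)^n$, which has height $H^n$. The places at which $\xi\equiv0$ or $\infty$ contribute at most $H^2$ to the product. Those at which $\xi\equiv1$ have $\phi_v(t)>1$, and so contribute at most $\RN\delta(t)\,\RN\fz$. By \eqref{norm},
\begin{equation}\label{useabc}
Z^n\ll H^{2+\ve}\,\RN\fz .
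\end{equation}
Since $H\le BZ$ and $\RN\fz\ll Z$, it follows that
\begin{equation}\label{Zmax}
Z\ll B^{2/(n-3)+\ve}.
\end{equation}
For $n\ge5$ this shows that $\CM(B)=\CG(B)$ when $B$ is large.

For $n=4$, \eqref{Zmax} and Lemma \ref{gap} give only $O(B^{2+\ve})$ points. We save a power by the following result, which does not depend on \eqref{abc} and is proved in \S3.5.

\begin{prop}\label{quartic}
Let $n=4$. There is an $\eta=\eta(F)>0$ such that, for $A\ge1$,
$$\#\{t\in\CP:\ \RN\fz(t)\le A,\ H(t)\le\RN\fz(t)^{8/5}\}\ll A^{1-\eta}.$$
\end{prop}

If $n=4$ and $t\in\CM(B)\setminus\CG(B)$, then $Z>B^{1.99}$, and so $H\le BZ\le Z^{1.503}$. By \eqref{useabc}, $\RN\fz\gg Z^{0.99}$. Hence $H\le\RN\fz^{8/5}$ for large $B$. Moreover, $\RN\fz\ll B^{2+\ve}$ by \eqref{Zmax}. The proposition leaves $O(B^{(2+\ve)(1-\eta)})$ points, which is $o(B^2)$ for small $\ve$. \qed

\subsection{Proof of Proposition \ref{quartic}}
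We extract a fourth power $\beta_j^4$ from each $\ell_j$, and compare points whose vectors $(\beta_j)$ are close. Comparisons of this kind occur in the difference method for power-free values (see \cite{Fi}), and the determinants are in the spirit of Bombieri and Pila \cite{BP}. We shall see that, if there were many nearby points, $t$ would be a rational function of the $\beta_j$ of small height. A partial derivative of that function will then give a contradiction.

Let $D=[F:\BQ]$. For $a\in L$, write $\|a\|$ for the largest absolute value of its conjugates over $\BQ$. Write $\Ha$ for the absolute multiplicative projective height. The height of a polynomial, or of a pair of polynomials, is that of its vector of coefficients, and the height of a subspace is that of its Pl\"ucker vector. Recall that a projective point over a fixed number field has integral coordinates which generate an ideal of bounded norm and have $\|\cdot\|\ll\Ha$ \cite[Prop.~2.1]{PS}.

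\subsubsection*{Reduction to small cubes}
Let $t$ be counted in the proposition, and choose such coordinates $x,y\in\CO_F$. Let $\fb_j$ be the ideal of $L$ for which $\ell_j\fb_j^{-4}$ is integral and fourth power free. The ideals $\fb_1\fb_2\fb_3\fb_4$ and $\fz(t)\CO_L$ agree at the primes not dividing $2(x,y)$. At the remaining primes their orders differ by $O(1)$.

By Minkowski's theorem there is a nonzero $\beta_j\in\fb_j$ with $\|\beta_j\|\ll\RN\fb_j^{1/[L:\BQ]}$. All its conjugates then have this order of magnitude, and $\beta_j\fb_j^{-1}$ has bounded norm. The group $\Gamma=\Gal(L/F)$ acts freely on the indices $j$, because each $\theta_j$ generates $L$. So we may assume that $\sigma\beta_j=\beta_{\sigma j}$ for $\sigma\in\Gamma$.

Multiply $x$ and $y$ by a fixed positive integer, so that $\beta_j^4$ divides $\ell_j$ in $\CO_L$. The ideal $(x,y)$ still has bounded norm. Let $Y_j$ be the largest power of $2$ not exceeding $\|\beta_j\|$, and put $Y=Y_1Y_2Y_3Y_4$. Then
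\begin{equation}\label{sizes}
Y^D\asymp\RN\fz(t),\qquad \|x\|,\|y\|\ll Y^{1.6},\qquad Y_j\ll Y^{0.4},
\end{equation}
where the last bound holds because $\beta_j^4$ divides $\ell_j\ne0$.

There are $O((\log 2A)^4)$ choices for the $Y_j$. Fix one. It suffices to bound the number of corresponding $t$ by $O(Y^{D-\nu})$, for an absolute constant $\nu>0$. We may assume that $Y$ is large. Put
$$J=\{j:Y_j\ge Y^{0.01}\},\qquad r=\#J,\qquad Y_J=\prod_{j\in J}Y_j\ge Y^{0.96}.$$
The set $J$ is stable under $\Gamma$, and $r\ge3$ by \eqref{sizes}.

The vector $\beta=(\beta_j)_{j\in J}$ determines $t$. Indeed, if $t'$ has the same vector, then each $\beta_j^4$ with $j\in J$ divides $xy'-x'y$. Common divisors of two of the $\ell_j$ have bounded norm. Taking norms, we find that $Y_J^4\ll Y^{3.2}$ unless $t=t'$, whereas $Y_J^4\ge Y^{3.84}$.

The vectors $\beta$ lie in the lattice
$$\Lambda=\{(b_j)\in\CO_L^J:\ \sigma b_j=b_{\sigma j}\text{ for all }\sigma\in\Gamma\}\cong\CO_L^{J/\Gamma}.$$
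It has rank $rD$ and spans $L^J$ over $L$. In the coordinates given by an integral basis of $L$, the vectors $\beta$ are covered by $O(Y_J^DY^{-\nu rD})$ cubes of side $Y^\nu$, provided that $\nu<0.01$. A nonzero polynomial of bounded degree on $L^J$ restricts to a nonzero polynomial in these $rD$ coordinates, and so has $O(Y^{\nu(rD-1)})$ zeros in $\Lambda$ within each cube. The bound $O(Y^{D-\nu})$, and with it the proposition, now follows from the next lemma.

\begin{lem}
There are absolute constants $m_0$ and $\nu>0$ such that, for large $Y$, the vectors $\beta$ in any one cube lie on a hypersurface in $L^J$ of degree at most $m_0$.
\end{lem}

\begin{proof}
Fix an integer $m\ge412$ such that $\binom{m+r}{r}\le1.02\binom{m-212+r}{r}$ for $r=3,4$, and put $m_0=m+424$. The constants in the exponents $O(\nu)$ below are absolute, and $\nu$ is chosen small in terms of them.

Let $b$ be one of the vectors $\beta$ in the cube, and write each of them as $\beta=b+u$. Let $\Sigma$ be the resulting set of vectors $u$. Each $u\in\Sigma$ has $\|u_j\|\ll Y^\nu$ and comes with a pair $(x,y)$. We also regard $\beta_j=b_j+u_j$ as a linear polynomial in $L[u]=L[u_j:j\in J]$. All conjugates of $b_j$ are $\asymp Y_j$. So, for fixed $a,k\ge1$, the Taylor polynomial $E_{j,a,k}\in L[u_j]$ of $\beta_j^{-a}$, of degree less than $k$, satisfies
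\begin{equation}\label{taylor}
\|\beta_j^{-a}-E_{j,a,k}(u_j)\|\ll Y^{k\nu}\,Y_j^{-k}\qquad(u\in\Sigma).
\end{equation}
Suppose that $\Sigma$ lies on no hypersurface of degree at most $m_0$.

\smallskip
\emph{Step 1: $t$ is a rational function of $u$.} Put $k=50$, and let $\mathbf e$ run over $\{0,\dots,k-1\}^J$. Consider the functions
$$xu^{\mathbf e},\quad yu^{\mathbf e},\qquad\text{and}\qquad \ell_j\beta_j^{-a}u^{\mathbf e}\quad(j\in J,\ 1\le a\le4,\ e_j=0).$$
Their number is $s=2k^r+4rk^{r-1}\le2.32\,k^r$. They take values in $\CO_L$ on $\Sigma$. As rational functions of $x,y,u$ they are linearly independent over $L$, as one sees from the polar parts along $\beta_j=0$.

Let $\Theta$ be the determinant of their values at $s$ points of $\Sigma$. From the column $\ell_j\beta_j^{-a}u^{\mathbf e}$ subtract $\ell_jE_{j,a,k}(u_j)u^{\mathbf e}$, which is a linear combination of the first $2k^r$ columns. By \eqref{taylor}, the new entries have $\|\cdot\|\ll Y^{1.6+O(\nu)}Y_j^{-k}$. There are $4k^{r-1}$ such columns for each $j$. Therefore
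$$\|\Theta\|\ll Y^{1.6s+O(\nu)}\,Y_J^{-4k^r}\le Y^{(3.712-3.84)k^r+O(\nu)}.$$
Since $\Theta$ is an algebraic integer, it vanishes.

The $s$ functions thus satisfy a nontrivial linear relation on $\Sigma$. Multiplying it by $\prod_{j\in J}\beta_j^4$, we obtain $P,Q\in L[u]$, not both zero and of degree at most $r(k+3)\le212$, such that
\begin{equation}\label{PQ}
xQ(u)=yP(u)
\end{equation}
on $\Sigma$. Divide $P$ and $Q$ by their greatest common divisor, and remove the zeros of that divisor from $\Sigma$. Now $P$ and $Q$ are coprime, \eqref{PQ} still holds, and $\Sigma$ lies on no hypersurface of degree at most $m+212$. Let $e=\max(\deg P,\deg Q)\le212$.

\smallskip
\emph{Step 2: $\Ha(P,Q)\ll Y^{1.7}$.} Put $N=\binom{m+r}{r}$ and $N'=\binom{m-e+r}{r}$. Let $\CK\subset L^{2N}$ be the space of pairs $(P',Q')$ of polynomials of degree at most $m$ that satisfy \eqref{PQ} on $\Sigma$. For such a pair, $PQ'-P'Q$ vanishes on $\Sigma$, and hence identically. By coprimality, $\CK$ consists of the multiples of $(P,Q)$ by polynomials of degree at most $m-e$. In particular, $\dim\CK=N'$.

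Take the monomial multiples of $(P,Q)$ as a basis of $\CK$. The Pl\"ucker coordinates are then forms of degree $N'$ in the coefficients of $(P,Q)$. These forms have no common projective zero, because multiplication by a nonzero pair is injective. So they define a morphism, and $\Ha(\CK)\gg\Ha(P,Q)^{N'}$.

On the other hand, $\CK$ is cut out by $2N-N'$ independent equations \eqref{PQ}, whose coefficients are algebraic integers with $\|\cdot\|\ll Y^{1.6+O(\nu)}$. A subspace and its annihilator have the same Pl\"ucker coordinates, up to order and sign. Thus $\Ha(\CK)\ll Y^{1.6(2N-N')+O(\nu)}$. Since $2N-N'\le1.04N'$, we get
$$\Ha(P,Q)\ll Y^{1.664+O(\nu)}\le Y^{1.7}.$$

\smallskip
\emph{Step 3: $\beta_j^4$ divides $P_j=P-\theta_jQ$ in $L[u]$, for each $j\in J$.} Scale $(P,Q)$ to have integral coefficients with $\|\cdot\|\ll Y^{1.7}$. For $u\in\Sigma$ we have $(P(u),Q(u))=\gamma_u\cdot(x,y)$ with $\gamma_u\in L$. The ideal $(x,y)$ has bounded norm, so after multiplying $(P,Q)$ by a fixed integer we may assume that $\gamma_u\in\CO_L$. Then $P_j(u)\beta_j^{-4}=\gamma_u\ell_j\beta_j^{-4}$ lies in $\CO_L$.

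Consider the determinant of the values, at $N+1$ points of $\Sigma$, of $P_j\beta_j^{-4}$ and the $N$ monomials of degree at most $m$. From the first column subtract $P_jE_{j,4,200}$, a polynomial of degree at most $m$. By \eqref{taylor}, the determinant has
$$\|\cdot\|\ll Y^{1.7+O(\nu)}\,Y_j^{-200}\le Y^{-0.3+O(\nu)}.$$
It is an algebraic integer, so it vanishes. Hence there are $\alpha\in L$ and $E\in L[u]$ of degree at most $m$, not both zero, with $\alpha P_j=\beta_j^4E$ on $\Sigma$. This equation has degree at most $m+4$, so it is an identity. In particular $\alpha\ne0$, and the claim follows.

\smallskip
\emph{Step 4: the contradiction.} If $P$ and $Q$ were both constant, Step 3 would give $P=\theta_jQ$ for at least two indices $j$, and so $P=Q=0$. As $P$ and $Q$ are coprime, their ratio is therefore not constant. Choose $i\in J$ such that
$$\Omega=P\frac{\partial Q}{\partial u_i}-Q\frac{\partial P}{\partial u_i}\ne0 .$$
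Replacing $P$ by $P_j$ does not change $\Omega$. By Step 3, $\Omega$ is divisible by $\beta_i^3$, and by $\beta_j^4$ for each $j\in J$ other than $i$. The linear polynomials $\beta_j$ are pairwise coprime, and $\Ha(\beta_j)=\Ha(1:b_j)\asymp Y_j$. Gelfond's inequality for the height of a product of polynomials \cite[\S1.6]{BG}, together with \eqref{sizes}, gives
$$\Ha(\Omega)\gg Y_J^4/Y_i\gg Y^{3.84-0.4}=Y^{3.44}.$$
But $\Ha(\Omega)\ll\Ha(P,Q)^2\ll Y^{3.4}$ by Step 2. For large $Y$ this is a contradiction.
\end{proof}

\end{document}
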